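\documentclass[aps,prx,twocolumn,nofootinbib,floatfix,10pt]{revtex4-2}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm,braket,mathtools}
\usepackage[colorlinks]{hyperref}
\newcommand*{\bigo}{\mathcal{O}}
\newcommand*{\sym}{\mathrm{sym}}
\newcommand*{\cmp}{\mathrm{c}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Beyond the quantum Fisher-Yates shuffle: Exact superpositions of permutations at optimal depth and at optimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform superposition of all permutations of $n$ elements is a basic resource in quantum optimisation, cryptography, and simulation.
We prepare it exactly, without measurements and with all ancillae restored, using $\bigo(n\log n)$ qubits, $\bigo(n\log^2 n)$ gates, and depth $\bigo(\log n)$.
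Qubit count and depth are both asymptotically optimal, and the same holds for the associated shuffle of $n$ data registers.
At this qubit count, the best earlier depths were $\bigo(\log n\log\log n)$ for a heralded preparation and $\tilde\bigo(\log^3 n)$ for an exact one.
A second circuit needs no ancilla qubit at all and has depth $\bigo(\log n\log\log\log n)$.
A third uses only $\bigo(n\log^2 n/\log\log\log n)$ non-Clifford gates, asymptotically fewer than it takes to pass the entries through a sorting network.
\end{abstract}

\maketitle

\section{Introduction}

Many quantum algorithms start from an equal-weight superposition of all orderings of $n$ objects.
In error correction, it drives the projection onto the symmetric subspace~\cite{Barenco}.
In optimisation, it is the natural initial state for routing and scheduling problems~\cite{BE}.
In cryptography, it purifies a random permutation oracle~\cite{CM}, and in first-quantised simulation it supplies the exchange symmetry of identical particles~\cite{AL}.

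One line of constructions, beginning with Barenco \textit{et al.}~\cite{Barenco}, inserts one element at a time.
Binkowski and Schwiering~\cite{BS} unified these methods as quantum Fisher-Yates shuffles.
They obtained $\bigo(n\log n)$ qubits together with $\bigo(n^2\log n)$ gates and depth, and conjectured optimality in a framework yet to be defined.
Later constructions of this type also have at least quadratic size~\cite{Bai,Nosrati}.

A second line is based on sorting and sets the actual state of the art (see~\cite{Dios} for a recent overview).
Berry \textit{et al.}~\cite{Berry} sort random keys and postselect on the absence of collisions.
This takes $\bigo(n\log n)$ qubits, $\bigo(n\log^2 n)$ gates, and depth $\bigo(\log n\log\log n)$, and the sorted keys are discarded.
Liu, Childs, and Gottesman~\cite{LCG} gave an exact algorithm of depth $\tilde\bigo(\log^3 n)$.
For $n$ a power of two, the Thorp shuffle mixes in $\bigo(\log n)$ layers~\cite{Thorp}, but its coherent version is approximate and stays entangled with its coins.
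For the related Dicke states, Huang \textit{et al.}~\cite{Huang} recently reached optimal size and depth without ancillae.

Two obstacles separate the sorting approach from an optimal exact circuit.
First, the sorted keys have to be erased.
Second, each of the $\Theta(\log n)$ comparator layers costs depth $\Theta(\log\log n)$.
Bit-serial comparators hide this delay, but they are irreversible, and storing their history takes $\Theta(n\log^2 n)$ qubits.

In this work, we remove both obstacles.
We draw the keys from a geometric distribution, for which the sorted list is again essentially a product state.
We then sort them with a network that moves almost all keys by looking at only $\bigo(\log\log n)$ of their bits at a time.
This gives optimal depth at asymptotically optimal width (Theorem~\ref{thm:main}).
Building on it, we eliminate all ancillae (Theorem~\ref{thm:free}) and, separately, bring the non-Clifford count below $n\log^2 n$ (Theorem~\ref{thm:toffoli}).
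The results are asymptotic and their constants are very large.

\section{The objective}

Let $n\ge2$, $L\coloneqq\lceil\log_2 n\rceil$, and $[k]\coloneqq\{0,\dots,k-1\}$.
As in~\cite{BS}, we store $\sigma\in S_n$ in $n$ subregisters of $L$ qubits as $\ket{\sigma}\coloneqq\bigotimes_k\ket{\sigma^{-1}(k)}$.
The first task is a state preparation $A$ with
\begin{equation}\label{eq:A}
A\ket{0}\ket{0}_{\mathrm a}=\ket{\Sigma_n}\ket{0}_{\mathrm a},\quad
\ket{\Sigma_n}\coloneqq\frac{1}{\sqrt{n!}}\sum_{\sigma\in S_n}\ket{\sigma}.
\end{equation}
The second is a shuffle $B$ of $n$ data subregisters of $m$ qubits each:
\begin{multline}\label{eq:B}
B\bigotimes_{k}\ket{\psi_k}\otimes\ket{0}\ket{0}_{\mathrm a}\\
=\frac{1}{\sqrt{n!}}\sum_{\sigma\in S_n}\bigotimes_k\ket{\psi_{\sigma^{-1}(k)}}\otimes\ket{\sigma}\ket{0}_{\mathrm a}.
\end{multline}
The three entangling tasks of~\cite{BS} are relaxations of these two.

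Circuits consist of arbitrary single-qubit gates and CNOTs between any two qubits.
A fixed rearrangement of qubits amounts to a relabelling, which two final layers of SWAPs undo.
We take $n$ to be sufficiently large, since bounded $n$ only affects constants.

We call a circuit of NOT, CNOT, and Toffoli gates \emph{lean} if it has width $\bigo(nL)$ and depth $\bigo(L)$, and hence $\bigo(nL^2)$ gates.
It may leave garbage.
A function is lean if a lean circuit computes it, and ``lean at size $s$'' means the same with $s$ in place of $n$.
A \emph{switch} is a controlled swap of two words.
We use five standard tools.

\emph{(T1) Boolean circuits.}
A circuit of fan-in two, size $S$, and depth $D$ has a reversible simulation of size $\bigo(S)$ and depth $\bigo(D+\log S)$~\cite{HKP}.
In particular, ordinary and segmented prefix sums of $\bigo(n)$ integers of $\bigo(L)$ bits are lean: use carry-save adders in the prefix circuit of~\cite{LF}.

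\emph{(T2) Uncomputation.}
A lean function can be XORed into a register without leaving garbage.
If $f$ is injective on a set and both $f$ and its inverse are lean, then so is $\ket{x}\mapsto\ket{f(x)}$ on that set, again without garbage~\cite{Bennett}.

\emph{(T3) Sorting networks.}
The AKS network sorts $s$ keys with $\bigo(\log s)$ layers of comparators~\cite{AKS}.
For $w$-bit keys, its switch settings have a Boolean circuit of size $\bigo(sw\log s)$ and depth $\bigo(w+\log s)$.
Indeed, a comparator is a three-state automaton reading the leading bits first, so bit $j$ leaves layer $t$ at depth $\bigo(t+j)$.

\emph{(T4) Pipelining.}
Given their settings, $D$ layers of switches can be applied to $s$ words of $w$ qubits with $\bigo(s(D+w))$ qubits, $\bigo(sDw)$ gates, and depth $\bigo(D+\log w)$.
To do so, cut the words into strips of $D$ qubits, give each strip a temporary copy of the settings, and let its $j$-th qubit pass layer $t$ at time $t+j$.

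\emph{(T5) Exact amplification.}
Let a product state on $\bigo(nL)$ qubits satisfy a lean predicate with known probability $p\ge1/2$.
Add a qubit that reads $1$ with probability $1/(4p)$ and require this outcome too.
The success probability is now $1/4$, so one Grover iteration prepares the normalised projection exactly~\cite{BHMT}.
This takes width $\bigo(nL)$ and depth $\bigo(L)$.

\section{Shuffling with geometric keys}

Our sorter works on an array of $\bigo(n)$ slots, each holding a word of $\bigo(L)$ bits.
For a small constant $\gamma>0$, put
\begin{equation*}
r\coloneqq\lfloor\gamma\log_2L\rfloor,\quad M\coloneqq4^r,\quad Z\coloneqq64^r .
\end{equation*}
A \emph{round} partitions the slots into fixed groups, whose size is a power of two and at most $Z$.
In each group, a Boolean circuit of size $\mathrm{poly}(Z)$ and depth $\bigo(r)$ reads $\bigo(r)$ bits of every word.
It assigns each word a target in the group and possibly a new status bit.
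The words are then sorted by target, so a round permutes them even if targets collide.

Only finitely many polynomials in $Z$ occur in this paper.
We fix $\gamma$ so that all of them are $\bigo(L)$ and $Z\le L$.
To execute a round, compute the switch settings and status bits by (T1) and (T3), uncompute everything else, and apply (T4).
This takes depth $\bigo(r)$ and $\bigo(L)$ reusable qubits per slot.
It leaves $\bigo(r)$ bits per slot behind, namely the settings and the old status bits.
Hence \emph{any sequence of $\bigo(L/r)$ rounds is lean}.

Let $N$ be the least power of four with $N\ge64n$.
Let $T$ be the largest integer with $Y\coloneqq N/M^T\ge L^2$, so that $Y<L^3$, and put $b\coloneqq M^T$.
A \emph{binning} is a non-decreasing map $\beta$ from keys to $[b]$.
A list of $n$ keys is \emph{good} if its entries are distinct and no bin receives more than $Y/4$ of them.

\begin{lemma}\label{lem:sort}
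Let the first $n$ of $2N$ slots hold real words, each with a key $x$, its bin $\beta(x)$, and a payload, and let the other slots hold blanks.
There is a lean circuit that moves the words only through a fixed network with $\bigo(L)$ layers of switches, and records their settings.
If the keys are good, the real words end up in the first $n$ slots in increasing order.
The circuit consists of $\bigo(L/r)$ rounds and $\bigo(nL\log L)$ further gates.
\end{lemma}

The proof is in Appendix~\ref{app:sort}.
It combines three classical ideas: routing through expanders~\cite{ALM}, dealing out sorted groups~\cite{Columnsort}, and repairing a few misplaced items by a more expensive method~\cite{LinShi}.
The additional point is that the computation is reversible within $\bigo(nL)$ bits.

We now choose the keys.
Let $F\ge4n^2$ and $E\ge L+3$ be the least such powers of two, and put $R\coloneqq EF$ and $q\coloneqq1-1/F$.
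For $x=eF+f\in[R]$ with $f\in[F]$, define
\begin{equation}\label{eq:bin}
u(x)\coloneqq1-2^{-e}+2^{-e-1}f/F,\quad\beta(x)\coloneqq\lfloor b\,u(x)\rfloor .
\end{equation}
This is a binning, because $u(x+1)-u(x)=2^{-e-1}/F$.
The bin consists of the leading $\log_2b$ bits of the string $1^e0f$.
We obtain it by rotating the string $0f1^E$ by $e$ places, with $\bigo(L\log L)$ gates in depth $\bigo(\log^2L)$.
Geometric amplitudes form a product state:
\begin{equation*}
\ket{G_\rho}\propto\sum_{x\in[R]}\rho^{x/2}\ket{x}
=\bigotimes_{j<\log_2R}\bigl(\ket0+\rho^{2^{j-1}}\ket1\bigr).
\end{equation*}

For an increasing list $y$, define the \emph{gaps} $\delta_0\coloneqq y_0$ and $\delta_j\coloneqq y_j-y_{j-1}-1$.
Let $\ket{\mathrm{keys}}$ be the normalised projection of $\ket{G_q}^{\otimes n}$ onto good lists.
Let $\ket{\mathrm{gaps}}$ be the normalised projection of $\bigotimes_{j\in[n]}\ket{G_{q^{n-j}}}$ onto the gaps of good increasing lists with entries in $[R]$.
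The next lemma is a discrete, coherent form of R\'enyi's observation that exponential order statistics have independent spacings~\cite{Renyi}.

\begin{lemma}\label{lem:keys}
Both projections succeed with probability at least $1/2$.
For a good list $x$ with sorted version $y$, define $\sigma$ by $y_j=x_{\sigma^{-1}(j)}$.
Then $\Phi\colon x\mapsto(\sigma,\delta)$ maps $\ket{\mathrm{keys}}$ to $\ket{\Sigma_n}\ket{\mathrm{gaps}}$.
\end{lemma}

\begin{proof}
Goodness does not depend on the order of a list.
Thus $\Phi$ is a bijection from good lists to pairs of an arbitrary permutation and the gaps of a good increasing list.
The amplitudes agree because
\begin{equation}\label{eq:renyi}
\sum_jx_j=\sum_jy_j=\binom n2+\sum_j(n-j)\delta_j .
\end{equation}

Now draw $n$ independent keys from the untruncated law $\Pr[x]=q^x/F$.
Since $q^F\le1/2$, some key is at least $R$ with probability at most $n2^{-E}\le1/8$.
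A collision has probability at most $n^2/(2F)\le1/8$.
Moreover, $\Pr[x]\le2(u(x+1)-u(x))$, so each bin has probability at most $2/b+1/F\le3/b$.
Some bin is therefore overloaded with probability at most
\begin{equation*}
b\binom{n}{Y/4}\Bigl(\frac3b\Bigr)^{Y/4}\le b\Bigl(\frac{12\mathrm{e}\,n}{N}\Bigr)^{Y/4}\le b\,(0.51)^{L^2/4},
\end{equation*}
which tends to zero.
Hence the keys lie in $[R]$ and are good with probability at least $1/2$.

By~\eqref{eq:renyi}, independent untruncated gaps with ratios $q^{n-j}$ describe the sorted keys conditioned on being distinct.
This conditioning only raises the probability of success.
So does truncating all keys or all gaps to $[R]$, as it conditions on an event that success implies.
\end{proof}

\begin{figure}[t]
\begin{algorithm}[H]
\caption{State preparation $A$}\label{alg:A}
prepare $\ket{\mathrm{keys}}$ by exact amplification\;
apply $\Phi$ in place\;
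run the preparation of $\ket{\mathrm{gaps}}$ backwards\;
\end{algorithm}
\begin{algorithm}[H]
\caption{Shuffle $B$}\label{alg:B}
apply $A$\;
run the sorter on a copy of the permutation register\;
send the data backwards through the recorded switches\;
undo line 2\;
\end{algorithm}
\caption{The depth-optimal circuits. Extracting a permutation from random keys follows~\cite{Berry}. Geometric keys make line 3 of Algorithm~\ref{alg:A} possible.}
\end{figure}

The two lemmas yield Algorithms~\ref{alg:A} and~\ref{alg:B}, which we verify in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:A} implements~\eqref{eq:A} exactly with $\bigo(n\log n)$ qubits, $\bigo(n\log^2n)$ gates, and depth $\bigo(\log n)$.
\end{theorem}

\begin{corollary}\label{cor:B}
Algorithm~\ref{alg:B} implements~\eqref{eq:B} exactly with $\bigo((m+\log n)n)$ qubits, $\bigo((m+\log n)n\log n)$ gates, and depth $\bigo(\log n+\log m)$.
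\end{corollary}

\section{Resource analysis}

\subsection{Number of qubits}

The outputs of $A$ and $B$ occupy $nL$ and $n(m+L)$ qubits, so the above widths are optimal up to a constant factor.
For $A$, we can remove this factor entirely.

\begin{theorem}\label{thm:free}
The state $\ket{\Sigma_n}$ can be prepared exactly on its own $n\lceil\log_2n\rceil$ qubits with $\bigo(n\log^2n)$ gates and depth $\bigo(\log n\log\log\log n)$.
\end{theorem}

The idea is that a sorted block of $g$ entries can be compressed by about $g\log_2g$ qubits.
Up to a constant, this is the workspace needed to symmetrise such a block.
Blocks can therefore lend each other space while they are split into sorted blocks of size about $\sqrt g$, and so on.
Appendix~\ref{app:free} contains the proof.

\subsection{Gate count}

Every output qubit must be touched, so $\Omega(n\log n)$ gates are necessary.
Our total of $\bigo(n\log^2n)$ matches~\cite{Berry} and does not improve on it.
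In fault-tolerant computation, however, non-Clifford gates are the expensive ones.
A network of switches realising all permutations has $\Omega(n\log n)$ switches, and each costs $L$ Toffoli gates when executed on its own.
We can do better by executing many switches jointly.

\begin{lemma}\label{lem:mm}
Let $a\ge2$ and $w\coloneqq a^{2a-1}$.
Over $\mathbb F_2$, all entries of the product of an $a\times a$ matrix $P$ and an $a\times w$ matrix $W$ are linear combinations of the same $(a+1)^{2a}\le\mathrm e^2aw$ products of a linear form in $P$ and a linear form in $W$.
\end{lemma}

That very rectangular products are nearly free goes back to Lotti and Romani~\cite{LR}.
The identity below is in the style of the group-theoretic constructions of~\cite{CKSU}.
We prove it because we need a constant overhead.

\begin{proof}
Let $u,v\in\{1,\dots,a\}^a$.
Label a column by an index $p$ and all coordinates $u_j,v_j$ with $j\ne p$.
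Let $f_p(u,v)$ be the entry of $W$ in this column and in row $v_p$.
It does not depend on $u_p$.
The entries of $PW$ are the sums $\sum_{v_p}P(u_p,v_p)f_p(u,v)$.

Now allow the coordinate value $0$, and extend $P$ by zeros.
Set $f_p=0$ whenever $u_j=0$ for some $j\ne p$.
Extend $f_p$ in each $v_j$ by a parity bit, so that its sum over any single $v_j\in\{0,\dots,a\}$ vanishes.
Form the $(a+1)^{2a}$ products
\begin{equation*}
Q(u,v)\coloneqq\Bigl(\sum_jP(u_j,v_j)\Bigr)\Bigl(\sum_pf_p(u,v)\Bigr).
\end{equation*}
Summing over $v_s$ removes all terms with $j\ne s$:
\begin{equation*}
\sum_{v_s}Q(u,v)=\sum_p\sum_{v_s}P(u_s,v_s)f_p(u,v).
\end{equation*}
For every $j\neq s$, apply the operator $\phi\mapsto\phi-\phi|_{u_j=0}$.
A term with $p\ne s$ vanishes, since it does not depend on $u_p$.
The term $p=s$ is unchanged, and it is the desired entry.
\end{proof}

\begin{theorem}\label{thm:toffoli}
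Task~\eqref{eq:A} can be solved exactly on $\bigo(n\log n)$ qubits with $\bigo(n\log^2n/\log\log\log n)$ Toffoli gates, $\bigo(n\log n)$ single-qubit rotations, and $n\log^{2+o(1)}n$ Clifford gates.
\end{theorem}

\begin{proof}
By Appendix~\ref{app:main}, Algorithm~\ref{alg:A} consists of $\bigo(nL)$ rotations, $\bigo(L/r)$ rounds or inverse rounds, and $\bigo(nL\log L)$ further Clifford and Toffoli gates.
We only change how a round moves its words.
Let $a$ be the largest power of two with $(a+1)^{2a}\le2^{\sqrt{\log_2L}}$.
Then $\log a=\Theta(\log\log L)$.

Realise the permutation of each group by a Bene\v s network~\cite{Benes}.
It has $\bigo(r)$ layers, each acting along one bit of the slot index, and its settings are computable in polynomial time.
Any $\log_2a$ consecutive layers involve at most $\log_2a$ index bits, so they permute words within fixed sets of $a$ slots.
A circuit of size $\mathrm{poly}(Z)=\bigo(L)$ per group computes the corresponding permutation matrices $P$ from the recorded settings, and later erases them.

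Cut the $a$ words of a set into $\bigo(L/w)$ matrices $W$, padding the last with zeros.
Apply Lemma~\ref{lem:mm} to $P$ and then to $P^{\mathsf T}$, mapping $(W,0)\mapsto(W,PW)\mapsto(0,PW)$.
Each product needs three reusable ancillae, two Toffoli gates, and $\bigo(aw)=L^{o(1)}$ CNOTs.
Thus $\log_2a$ layers cost $\bigo(L)$ Toffoli gates per slot, and a round costs $\bigo(nLr/\log a)$.
Summing over $\bigo(L/r)$ rounds proves the claim.
\end{proof}

\subsection{Circuit depth}

A standard light-cone argument shows that the depths in Theorem~\ref{thm:main} and Corollary~\ref{cor:B} are optimal.

\begin{lemma}\label{lem:lower}
With any number of ancillae, task~\eqref{eq:A} requires depth at least $\frac12\log_2n$, and task~\eqref{eq:B} at least $\frac12\log_2\max(n,m)$.
\end{lemma}

\begin{proof}
On a product input, outputs with disjoint backward light cones are independent.
In depth $D$, each output is therefore correlated with at most $4^D$ outputs, itself included.
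The lowest bits of the $n$ permutation subregisters are exchangeable and non-constant, and their sum is constant.
Hence any two have negative covariance, and $4^D\ge n$.
For $B$, let one data subregister be all ones and the others all zeros.
The $m$ qubits of an output subregister are then equal and non-constant, so $4^D\ge m$.
\end{proof}

\subsection{Asymptotic resource scaling}

\begin{table*}[t]
\begin{tabular}{|l|c|c|c|c|}\hline
method & qubits & depth & gates & non-Clifford gates\\\hline
Fisher-Yates, binary~\cite{BS} & $(n+1)L$ & $\bigo(n^2L^2)$ & $\bigo(n^2L^2)$ & $\bigo(n^2L^2)$\\
Fisher-Yates, one-hot~\cite{BS} & $\bigo(nL)$ & $\bigo(n^2L)$ & $\bigo(n^2L)$ & $\bigo(n^2L)$\\
Berry \textit{et al.}~\cite{Berry} (heralded) & $\bigo(nL)$ & $\bigo(L\log L)$ & $\bigo(nL^2)$ & $\bigo(nL^2)$\\
Liu \textit{et al.}~\cite{LCG} & $\bigo(nL)$ & $\tilde\bigo(L^3)$ & $n\,\mathrm{poly}(L)$ & $n\,\mathrm{poly}(L)$\\\hline
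Theorem~\ref{thm:main} & $\bigo(nL)$ & $\bigo(L)$ & $\bigo(nL^2)$ & $\bigo(nL^2)$\\
Theorem~\ref{thm:free} & $nL$ & $\bigo(L\log\log L)$ & $\bigo(nL^2)$ & $\bigo(nL^2)$\\
Theorem~\ref{thm:toffoli} & $\bigo(nL)$ & not optimised & $nL^{2+o(1)}$ & $\bigo(nL^2/\log\log L)$\\\hline
lower bound & $nL$ & $\Omega(L)$ & $\Omega(nL)$ & \\\hline
\end{tabular}
\caption{\label{tab}Resources for preparing $\ket{\Sigma_n}$, with $L=\lceil\log_2n\rceil$. All methods except the heralded one are deterministic.}
\end{table*}

Table~\ref{tab} compares our circuits with earlier ones.
Theorems~\ref{thm:main} and~\ref{thm:free} are each asymptotically shallower than all earlier entries and no worse in any other column.
Amplitude amplification would make the method of Berry \textit{et al.}\ deterministic, but it would neither erase the sorted keys nor remove the factor $\log L$ from the depth.
For the shuffle, the depth drops from $\bigo((m+\log n)n^2)$ in~\cite{BS} to $\Theta(\log n+\log m)$ at the same asymptotic width.

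\section{Conclusion}

We have determined the asymptotic depth and width of preparing uniform superpositions of permutations and of shuffling registers coherently.
For each task, a single exact circuit attains both optima.
The state can also be prepared without ancillae at a triply logarithmic cost in depth, or with $o(n\log^2n)$ non-Clifford gates.

Two questions remain open.
The first is whether depth $\bigo(\log n)$ is possible with no ancillae.
The second is the total gate count, which still lies between $\Omega(n\log n)$ and $\bigo(n\log^2n)$.
Theorem~\ref{thm:toffoli} shows that counting non-Clifford gates cannot prove the upper bound to be tight.

\appendix

\section{Proof of Lemma~\ref{lem:sort}}\label{app:sort}

\emph{Packing and spreading.}
We first recall monotone routing on the butterfly~\cite{Leighton}.
Let marked words at positions $p_0<p_1<\dots$ have targets $0,1,\dots$, which a prefix sum writes into the words.
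Replace the bits of each position by those of its target, from the lowest upwards and $r$ bits per round.
Unmarked words fill the vacant slots of their group in order.
If words $i\ne j$ met after $t$ bits had been replaced, we would have $2^t\le|i-j|\le|p_i-p_j|<2^t$.
So there are no conflicts, and $\bigo(L/r)$ rounds \emph{pack} the words.
Visiting the same positions in reverse order \emph{spreads} packed words to any increasing targets written in them.

Here and below, the targets within a group follow from a constant number of nested counts and comparisons.
They therefore have circuits of size $\mathrm{poly}(Z)$ and depth $\bigo(r)$, as a round requires.

\emph{Expanders.}
For every $s$, there are eight explicit permutations of $\mathbb Z_s^2$ whose averaged permutation matrix has norm at most $5\sqrt2/8$ on vectors of mean zero~\cite{GG}.
Their $r$-fold products $\pi_0,\dots,\pi_{\Delta-1}$, with $\Delta\coloneqq8^r$, average to a doubly stochastic matrix $H$.
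Its norm on such vectors is at most $\lambda\coloneqq(5\sqrt2/8)^r=L^{-\Omega(1)}$.
Fix a constant $\kappa$ with $4M^2\lambda^{2\kappa}\le L^{-2}$.
For large $n$, we also have $\kappa\Delta\le16^r/4=Z/(4M)$.

\emph{Routing most words.}
Assume that the keys are good.
The first $N$ slots form $b$ bins of $Y$ slots, and the other $N$ form an \emph{annex} of the same shape.
A real word is either \emph{live} or \emph{stray}, and initially all are live.
Write bin numbers with $T$ digits in base $M$.
At level $t=0,\dots,T-1$, a \emph{region} consists of all bins with a given prefix of $t$ digits.
We maintain that every live word lies in the region containing its bin.

Divide each region into \emph{buckets} of $Z$ slots.
Their number is a power of four, so we may index them by some $\mathbb Z_s^2$.
The \emph{digit} of a live word is the next digit of its bin.
A level has two steps.
\begin{enumerate}
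\item Repeat $\kappa$ times: sort each bucket by digit, with non-live words last, and move position $i$ of bucket $x$ to position $i$ of bucket $\pi_{i\bmod\Delta}(x)$.
\item Cut each bucket into $M$ segments of $Z/M$ slots.
For each $c\in[M]$, put the first $Z/M$ live words with digit $c$ into segment $c$, and declare any further ones stray.
Non-live words fill the remaining slots.
The segments numbered $c$ together become the $c$-th subregion.
\end{enumerate}
A level thus consists of $\kappa+1$ rounds and fixed rearrangements, and it preserves the invariant.
There are $T=\bigo(L/r)$ levels.

\emph{Counting strays.}
Fix a region and a digit, and let $v(x)$ count the live words with that digit in bucket $x$.
By goodness, the mean $\bar v$ is at most $Z/(4M)$.
After sorting, these words occupy an interval of their bucket.
Each $\pi_i$ therefore carries $v(x)/\Delta$ of them, up to an error of one.
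One repetition thus maps $v$ to $Hv+\varepsilon$ with $\|\varepsilon\|_\infty\le\Delta$.
After step 1, the counts are at most $H^\kappa v+\kappa\Delta$.

A bucket can hence exceed $Z/M$ only where $H^\kappa v-\bar v$ exceeds $Z/(2M)$.
Since
\begin{equation*}
\|H^\kappa v-\bar v\|_2^2\le\lambda^{2\kappa}\|v\|_2^2\le\lambda^{2\kappa}Z\|v\|_1,
\end{equation*}
there are at most $4M^2\lambda^{2\kappa}\|v\|_1/Z$ such buckets.
Each creates at most $Z$ strays, which gives at most $\|v\|_1/L^2$ in total.
Summing over digits, regions, and $T\le L$ levels bounds the number of strays by $n/L$.
This holds for every good input.

\emph{Repair.}
All live words now lie in their bins.
Swap each stray with the corresponding blank of the annex, and pack the annex.
Sort its first $\lfloor n/L\rfloor$ slots by key, with blanks last.
By (T1), (T3), and (T4), this sort takes depth $\bigo(L)$ and only $\bigo((n/L)L^2)=\bigo(nL)$ gates.

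A segmented prefix sum numbers the strays of each bin as $j=0,1,\dots$.
The targets $Y\beta(x)+j$ are increasing, so we can spread the strays to them.
Next, sort each bin together with its annex bin, with blanks last.
This takes $\bigo(\log Y)=\bigo(\log L)$ comparator layers.
Each has $\bigo(nL)$ gates and depth $\bigo(\log L)$ and retains only its settings.

Read bin by bin, the real words are now in increasing order, and a final packing completes the sort.
On any input, good or not, words have only been moved by $\bigo(L)$ layers of switches and by fixed rearrangements.
\qed

\section{Proof of correctness}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A list $y$ is increasing and good exactly if $y_j<y_{j+1}$ and $\beta(y_j)\ne\beta(y_{j+Y/4})$ for all applicable $j$.
This test is lean.
To test gaps, recover $y$ by a prefix sum and also check that $y_{n-1}<R$.
To test keys, run the sorter, check that the first $n$ words are real, and apply the test to them.
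Good keys pass by Lemma~\ref{lem:sort}.
No other keys pass, because the sorter always permutes its words.
By Lemma~\ref{lem:keys} and (T5), we can thus prepare $\ket{\mathrm{keys}}$ and $\ket{\mathrm{gaps}}$ exactly.

To compute $\Phi$, sort the keys with their indices as payload and take differences.
The sorted payloads are the entries $\sigma^{-1}(j)$.
To compute $\Phi^{-1}$, recover $y$ and sort the words with key $\sigma^{-1}(j)$ and payload $y_j$.
Here we use the binning $x\mapsto\lfloor4x/Y\rfloor$, for which every permutation of $[n]$ is good.
By (T2), $\Phi$ can be applied in place.
By Lemma~\ref{lem:keys}, the three lines of Algorithm~\ref{alg:A} give
\begin{equation*}
\ket0\mapsto\ket{\mathrm{keys}}\mapsto\ket{\Sigma_n}\ket{\mathrm{gaps}}\mapsto\ket{\Sigma_n}\ket0 .
\end{equation*}

The circuit consists of $\bigo(1)$ sorters or inverse sorters, $\bigo(1)$ layers of single-qubit gates, and lean circuits with $\bigo(nL\log L)$ gates.
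This proves the resource bounds.

The rotation angles are computable in polynomial time.
Up to explicit factors, both success probabilities equal the coefficient of $z^n$ in a product over the bins $i$.
Its $i$-th factor is $\prod_{\beta(x)=i}(1+q^xz)$, truncated at degree $Y/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Use the binning $x\mapsto\lfloor4x/Y\rfloor$.
On $\ket\sigma$, the recorded network takes slot $k$ to slot $\sigma^{-1}(k)$ for all $k\in[n]$.
Pad the data with zeros to $2N$ slots and run the network backwards by (T4).
Slot $k$ receives $\ket{\psi_{\sigma^{-1}(k)}}$, and the padding slots receive zeros.
The settings are unchanged, so line 4 restores all ancillae.
The bounds follow from Theorem~\ref{thm:main} and (T4).
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}\label{app:free}

We use two further results.
Every Dicke state on $s$ qubits can be prepared exactly with $\bigo(s)$ gates, depth $\bigo(\log s)$, and no ancillae~\cite{Huang}.
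Two $k$-bit numbers can be added in place with $\bigo(k\log2k)$ gates, depth $\bigo(\log^22k)$, and no ancillae~\cite{RV}.
They can thus be compared at the same cost using $\bigo(1)$ clean qubits.

A \emph{block of scale} $h$, with $4\le h\le L$, consists of $g$ subregisters, where $2^h\le g\le2^{h+1}$.
For a set $S\subseteq[n]$ of size $g$, let $\ket{S^\uparrow}$ be its increasing list and $\ket{S^\sym}$ the uniform superposition of its orderings.
The leading $h$ bits of the entries of $S^\uparrow$ form numbers $t_0\le\dots\le t_{g-1}<g$.
The \emph{compressed} state $\ket{S^\cmp}$ replaces them by the indicator vector of $\{t_i+i\}\subseteq[2g]$.
This is the Elias-Fano encoding~\cite{Elias}, and it leaves $g(h-2)$ fixed qubits in the state $\ket0$.

\begin{lemma}\label{lem:block}
The maps $\ket{S^\uparrow}\mapsto\ket{S^\cmp}$ and $\ket{S^\uparrow}\mapsto\ket{S^\sym}$ can be implemented with $\bigo(gh)$ clean ancillae, $\bigo(ghL\log(2L/h))$ gates, and depth $\bigo(h\tau)$, where $\tau\coloneqq\log^2(2L/h)+\log\log h$.
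\end{lemma}

\begin{proof}
Spreading computes the indicator vector from the $t_i$, and packing recovers them.
Both are lean at size $g$, so (T2) gives the first map.

For the second, we first implement the AKS network so that it leaves only its settings behind.
Let $\ell\coloneqq\lceil\log_2h\rceil$.
Cut each entry into at most $\lceil h/\ell\rceil$ chunks, each made of at most $\ell$ pieces of at most $\lceil L/h\rceil$ bits.
Cut the network into $\bigo(\ell)$ phases of $\lceil h/\ell\rceil$ layers.
During its phase, each comparator can own $\bigo(\ell)$ clean qubits, including a bit $s$ and a counter $c$.
It treats pairs of chunks $(x,x')$, leading chunks first, in three reversible steps:
\begin{enumerate}
\item Flip $s$ if $c=0$ and $x>x'$.
\item Increment $c$ if $x\ne x'$.
\item Swap $x$ and $x'$ if $s=1$.
\end{enumerate}
We compare the pieces in parallel and combine the results in a tree, in depth $\bigo(\tau)$.
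The counter operations have size $\bigo(\ell)$ and depth $\bigo(\log\ell)$.
The swaps share one control.
By the usual decomposition of the Toffoli gate, they reduce to parallel local gates and $\bigo(1)$ fan-outs, which have ancilla-free circuits of linear size and logarithmic depth.
So a pair of chunks takes depth $\bigo(\tau)$.

Layer $t$ of a phase treats chunk $j$ at step $t+j$, so a phase has $\bigo(h/\ell)$ steps.
Afterwards, copy the bits $s$ to a record and run the phase backwards to clear the counters.
Then apply only the recorded swaps, on the same schedule.
In total there are $\bigo(h)$ steps, and each of the $\bigo(gh)$ comparators uses $\bigo(L\log(2L/h))$ gates.

We finish as in~\cite{Berry}.
Prepare $\ket{\Sigma_g}$ in the ancillae by Theorem~\ref{thm:main}, sort it with this network, and erase the resulting fixed list.
What remains is the uniform superposition of the records of all $g!$ orderings.
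A record depends only on the relative order of the entries.
Running the sort backwards on $\ket{S^\uparrow}$ therefore produces $\ket{S^\sym}$ and clears the record.
\end{proof}

For a partition of the $n$ subregisters into blocks of scale $h$, put
\begin{equation*}
\ket{\Psi_h}\propto\sum_{(S_i)}\bigotimes_i\ket{S_i^\cmp},
\end{equation*}
summed over all ordered partitions of $[n]$ with the given block sizes.
Replacing each $\ket{S_i^\cmp}$ by $\ket{S_i^\sym}$ turns this state into $\ket{\Sigma_n}$.
Let $K$ be a large constant.

\emph{The first scale.}
Take $K$ blocks with sizes $n_i\in\{\lfloor n/K\rfloor,\lceil n/K\rceil\}$ and scale $h_0\coloneqq\lfloor\log_2\lfloor n/K\rfloor\rfloor$.
Keep an indicator vector $\chi\in\{0,1\}^n$ of the unassigned values, initially all ones.
Its weight $|\chi|$ is known at every step.
For each block $i$ in turn, proceed as follows.
\begin{enumerate}
\item Prepare the uniform superposition of all strings $z$ of length $|\chi|$ and weight $n_i$.
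\item Replace $z$ by the indicator vector $\chi_i$ of the set $S_i$ that contains the $j$-th unassigned value exactly if $z_j=1$. Then XOR $\chi_i$ into $\chi$.
\item Replace $\chi_i$ by $S_i^\uparrow$, and compress it.
\end{enumerate}
In the end, $\chi=0$ and the state is $\ket{\Psi_{h_0}}$.

By (T2), the two replacements require four maps, two forward and two inverse.
Each copies entries between two arrays of length at most $n$, along or against an increasing partial map.
The values of that map are prefix counts of $\chi$ or $\chi_i$, or the entries of $S_i^\uparrow$.

Cut both arrays into pieces of length $\lceil n/K\rceil$ and treat the at most $K^2$ pairs of pieces in sequence.
For each pair, obtain the relevant values from a local prefix sum and a count of size $\bigo(n)$ over the earlier pieces, or read them from the list.
Route by packing and then spreading, or backwards through the switches so obtained.
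Finally, XOR the selected entries into the output and uncompute.
Apart from the count, this is lean at size $\lceil n/K\rceil$.

The compressed blocks occupy $\bigo(n\log K)$ qubits together, and at most one block is uncompressed at any time.
So $\bigo(n\log K+nL/K)$ qubits are in use, with constants independent of $K$.
For large $K$ and $n$, they fit into the $nL$ available ones.
This stage has depth $\bigo(L)$ and $\bigo(nL^2)$ gates.

\emph{Halving the scale.}
Let $h\ge8$, and divide each block into sub-blocks of scale $h'\coloneqq\lceil h/2\rceil$.
Decompress the block and symmetrise it.
Up to a factor independent of $S$,
\begin{equation*}
\ket{S^\sym}\propto\sum_{(S_j)}\bigotimes_j\ket{S_j^\sym},
\end{equation*}
summed over the ordered partitions of $S$ with the sizes of the sub-blocks.
We may therefore run the symmetrisation backwards on all sub-blocks and compress them.
Doing so for every block maps $\ket{\Psi_h}$ to $\ket{\Psi_{h'}}$.

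By Lemma~\ref{lem:block}, one block needs at most $C2^hh$ clean ancillae, for an absolute constant $C$.
Both before and after its turn, a block contains at least $2^h(h'-2)\ge2^hh/4$ clean qubits.
Choose $K\ge4C+1$ and group the blocks into teams of between $K$ and $2K$.
Members of a team take turns and borrow from the others, while all teams work in parallel.

Repeat until $h<8$.
The $j$-th scale is $\Theta(L2^{-j})$, so the total depth is
\begin{equation*}
\sum_{j\ge0}\bigo\bigl(L2^{-j}((j+1)^2+\log\log L)\bigr)=\bigo(L\log\log L).
\end{equation*}
The gate count is $\sum_j\bigo(nL^2(j+1)2^{-j})=\bigo(nL^2)$.

\emph{The last scale.}
Blocks now have at most $256$ entries.
Decompression acts on $\bigo(1)$ qubits per block and needs no ancillae.
It remains to symmetrise each block using $\bigo(1)$ \emph{dirty} qubits, which are borrowed from a team mate in an unknown state and returned unchanged.

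The carry ladder of~\cite{Cuccaro}, followed by its inverse, XORs the carry-out of $x+(2^L-1-x')+c$ into any target with $\bigo(L)$ gates.
For $x\ne x'$, this carry is the truth value of $x>x'$, whatever the dirty carry-in $c$.

Suppose that bits $f$ and $f'$ can be XORed into any target.
Then so can $ff'$, using two more dirty qubits $d,d'$ and the identity~\cite{BC}
\begin{equation*}
ff'=dd'+(d+f)d'+(d+f)(d'+f')+d(d'+f')
\end{equation*}
over $\mathbb F_2$.
Hence any Boolean function of the relative order of a block can be XORed into a dirty qubit with $\bigo(L)$ gates.

Take two relative orders that differ by swapping positions $i$ and $j$.
Let $\xi$ indicate that the block is in one of them, and let $s$ be the truth value of $x_i>x_j$.
The swap flips $s$ and preserves $\xi$.
For a dirty qubit $d$, XOR $s$ into $d$, swap the two entries if $d=1$, and XOR $s$ into $d$ again.
This exchanges $s$ and $d$.
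Now apply $R_y(\theta/2)X^\xi R_y(-\theta/2)X^\xi$ to $d$ and repeat the exchange.
The result is a rotation between the two orders that fixes all other orders and all dirty qubits.

Finally, choose a spanning tree of the $g!$ orders, rooted at the increasing one, whose edges are swaps.
Working from the root, rotate along each edge so that the child receives the share of probability due to its subtree.
These $\bigo(1)$ rotations map $\ket{S^\uparrow}$ to $\ket{S^\sym}$ for every $S$.
This stage has depth $\bigo(L)$ and $\bigo(nL)$ gates, and it yields $\ket{\Sigma_n}$.
\qed

\begin{thebibliography}{99}
\bibitem{Barenco} A. Barenco, A. Berthiaume, D. Deutsch, A. Ekert, R. Jozsa, and C. Macchiavello, SIAM J. Comput. \textbf{26}, 1541 (1997).
\bibitem{BE} A. B\"artschi and S. Eidenbenz, Grover mixers for QAOA, in \textit{Proc. IEEE QCE} (2020).
\bibitem{CM} J. Carolan and C. Majenz, Compressed permutation oracles revisited, arXiv:2609.28469.
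\bibitem{AL} D. S. Abrams and S. Lloyd, Phys. Rev. Lett. \textbf{79}, 2586 (1997).
\bibitem{BS} L. Binkowski and M. Schwiering, Quantum Fisher-Yates shuffle: Unifying methods for generating uniform superpositions of permutations, arXiv:2504.17965.
\bibitem{Bai} X. Bai, Y. Shang, and H. Lin, A non-nested quantum search for TSP, arXiv:2606.07322.
\bibitem{Nosrati} F. Nosrati, N. Borrajo, A. Fern\'andez Anta, and V. Mancuso, Variational approach for uniform quantum permutation generators, arXiv:2606.10230.
\bibitem{Dios} N. J. Dios-Bilbao \textit{et al.}, Efficient iterative symmetrization algorithm for quantum computing and hadron applications, arXiv:2611.18091.
\bibitem{Berry} D. W. Berry \textit{et al.}, Improved techniques for preparing eigenstates of fermionic Hamiltonians, npj Quantum Inf. \textbf{4}, 22 (2018).
\bibitem{LCG} Z. Liu, A. M. Childs, and D. Gottesman, Low-depth quantum symmetrization, arXiv:2411.04019.
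\bibitem{Thorp} OpenAI, Optimal-order mixing of the Thorp shuffle, preprint, github.com/openai/math (2026).
\bibitem{Huang} Y. Huang, W. Zi, J. He, Z. Ye, and S. Zheng, Ancilla-free exact Dicke-state synthesis with optimal size and depth, arXiv:2611.27640.
\bibitem{HKP} H. J. Hoover, M. M. Klawe, and N. J. Pippenger, J. ACM \textbf{31}, 13 (1984).
\bibitem{LF} R. E. Ladner and M. J. Fischer, J. ACM \textbf{27}, 831 (1980).
\bibitem{Bennett} C. H. Bennett, IBM J. Res. Dev. \textbf{17}, 525 (1973).
\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi, Combinatorica \textbf{3}, 1 (1983).
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{ALM} S. Arora, F. T. Leighton, and B. M. Maggs, SIAM J. Comput. \textbf{25}, 600 (1996).
\bibitem{Columnsort} F. T. Leighton, IEEE Trans. Comput. \textbf{C-34}, 344 (1985).
\bibitem{LinShi} W.-K. Lin and E. Shi, Optimal sorting circuits for short keys, arXiv:2102.11489.
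\bibitem{Renyi} A. R\'enyi, Acta Math. Acad. Sci. Hungar. \textbf{4}, 191 (1953).
\bibitem{LR} G. Lotti and F. Romani, Theor. Comput. Sci. \textbf{23}, 171 (1983).
\bibitem{CKSU} H. Cohn, R. Kleinberg, B. Szegedy, and C. Umans, Group-theoretic algorithms for matrix multiplication, in \textit{Proc. FOCS} (2005).
\bibitem{Benes} V. E. Bene\v s, Bell Syst. Tech. J. \textbf{43}, 1641 (1964); A. Waksman, J. ACM \textbf{15}, 159 (1968).
\bibitem{Leighton} F. T. Leighton, \textit{Introduction to Parallel Algorithms and Architectures} (Morgan Kaufmann, 1992).
\bibitem{GG} O. Gabber and Z. Galil, J. Comput. Syst. Sci. \textbf{22}, 407 (1981); see Sec.~8 of S. Hoory, N. Linial, and A. Wigderson, Bull. Amer. Math. Soc. \textbf{43}, 439 (2006).
\bibitem{RV} M. Remaud and V. Vandaele, Ancilla-free quantum adder with sublinear depth, arXiv:2501.16802.
\bibitem{Elias} P. Elias, J. ACM \textbf{21}, 246 (1974). For compressed sorted lists in quantum circuits, see J. Carolan and L. Schaeffer, Succinct fermion data structures, arXiv:2410.04015.
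\bibitem{Cuccaro} S. A. Cuccaro, T. G. Draper, S. A. Kutin, and D. P. Moulton, arXiv:quant-ph/0410184.
\bibitem{BC} M. Ben-Or and R. Cleve, SIAM J. Comput. \textbf{21}, 54 (1992).
\end{thebibliography}

\end{document}
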